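\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\U}{\mathsf U}
\newcommand{\s}{\mathsf s}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\wint}{\mathcal W^{int}}
\newcommand{\Ps}{\mathcal P_{s,1}}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\eins}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantile couplings of gaps and convexity of the free energy]{Quantile couplings of gaps and quantitative convexity of the free energy}
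\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Huesmann and M\"uller on the quantitative strict convexity of the free energy of stationary point processes on $\IR$. We couple the gaps of two processes one after the other by their conditional quantiles and then average over shifts. Convexity of the specific entropy then follows from a change of variables on the line. Neither optimal transport nor an approximation of the two processes is needed. We also correct a factor $2$ in the original statement and show that the corrected constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ps$ be the set of laws of simple stationary point processes on $\IR$ with intensity one. Fix $\beta>0$ and an even pair potential $\varphi$. With $\Lambda_n=[-n/2,n/2]$, the interaction energy and the specific entropy of $\P\in\Ps$ are
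\[
\wint(\P)=\lim_{n\to\infty}\frac1{2n}\int\sum_{\substack{x,y\in\xi\cap\Lambda_n\\ x\neq y}}\varphi(x-y)\,\P(d\xi),
\qquad
\mathcal E(\P)=\sup_{n\geq1}\frac1n\ent(\P_{\Lambda_n}|\Poi_{\Lambda_n}).
\]
Here $\Poi$ is the Poisson process of intensity one, $\ent$ is relative entropy, and the subscript denotes restriction. The free energy is $\mathcal F_\beta=\beta\wint+\mathcal E$. Throughout, we assume that $\varphi$ is twice differentiable on $(0,\infty)$ and that
\begin{equation}\label{eq:ass}
\lim_{x\to\infty}\varphi(x)=0,\qquad \varphi''\geq f\quad\text{for a continuous }f:(0,\infty)\to(0,\infty).
\end{equation}

Huesmann and M\"uller \cite{HM25} found that $\mathcal F_\beta$ is strictly convex along suitable interpolations of the gaps between consecutive points. Let us recall their construction. The law $\gap(\P)$ of the sequence of gaps under the Palm measure $\P^0$ is shift invariant and determines $\P$. Let $\U$ be a stationary coupling of $\gap(\P_0)$ and $\gap(\P_1)$, i.e.\ a coupling which is invariant under shifting both sequences simultaneously. Summing the gaps gives two increasing sequences $(x_k)_{k\in\IZ}$ and $(y_k)_{k\in\IZ}$ with $x_0=y_0=0$. Then $\U$ induces
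\begin{itemize}
\item the law $\Q^0$ of $\bar\xi=\{(x_k,y_k):k\in\IZ\}$, an order preserving coupling of $\P_0^0$ and $\P_1^0$;
\item for $t\in[0,1]$, the law $\P_t\in\Ps$ whose Palm measure is the law of $\{(1-t)x_k+ty_k:k\in\IZ\}$.
\end{itemize}
Writing $[x,y]$ for the interval between $x$ and $y$ in either order, we put
\[
\gain_f(\Q^0)=\int\sum_{(0,0)\neq(x,y)\in\bar\xi}(x-y)^2\inf_{z\in[x,y]}f(|z|)\,\Q^0(d\bar\xi).
\]
Our goal is a simple proof of the main theorem of \cite{HM25} (Theorem 1.1 there, restated as Theorem 5.13), in the following form.

\begin{thm}\label{thm:main}
Let $\P_0,\P_1\in\Ps$ have finite free energy. There is a stationary coupling $\U$ of $\gap(\P_0)$ and $\gap(\P_1)$ such that the induced curve $(\P_t)_{t\in[0,1]}$ is weakly continuous and, for all $t\in[0,1]$,
\begin{equation}\label{eq:main}
\mathcal F_\beta(\P_t)\leq(1-t)\mathcal F_\beta(\P_0)+t\mathcal F_\beta(\P_1)-\frac{\beta t(1-t)}4\,\gain_f(\Q^0).
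\end{equation}
\end{thm}

The gain vanishes only if $x_k=y_k$ a.s.\ for all $k$, which forces $\P_0=\P_1$. Hence $\mathcal F_\beta$ has at most one minimizer of finite free energy.

The hypotheses of \cite{HM25} imply \eqref{eq:ass} with the same $f$. There, $\varphi$ is superstable and regular, and $g_n(x)=(n-|x|)\varphi(x)$ satisfies
\begin{equation}\label{eq:HM}
g_n''(x)=(n-x)\varphi''(x)-2\varphi'(x)\geq nf(x),\qquad 0<x\leq n/2,\ n\in\IN.
\end{equation}
Dividing by $n$ and letting $n\to\infty$ gives $\varphi''\geq f$. Regularity includes a bound of $|\varphi|$ near infinity by a decreasing integrable function, so that $\varphi\to0$.

The constant requires a comment, since \eqref{eq:main} is printed in \cite{HM25} with $\frac12$ in place of $\frac14$. The proof given there yields $\frac14$: the computation for \cite[Lemma 5.5]{HM25} estimates twice the energy, and the gain is not halved afterwards. With $\frac12$ the statement is false for general $f$. In fact, Example \ref{ex:sharp} shows that $\frac14$ is the best possible constant under the hypotheses of \cite{HM25}. On the other hand, if $2f\leq\varphi''$, then Theorem \ref{thm:main} applied to $2f$ gives the inequality exactly as printed. This covers both examples in \cite[Examples 5.7 and 5.8]{HM25}: the Riesz potential $|x|^{-s}$, $s>1$, with $f(x)=\frac{s(s+1)}2x^{-s-2}$, and the Yukawa potential $e^{-|x|}/|x|$ with $f(x)=e^{-x}x^{-3}$.

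Let us explain what is simplified. The energy is convex along every stationary coupling, so the task is to find one along which the entropy is convex too. In \cite{HM25}, optimal couplings of $n$ gaps are pasted together and made stationary, and the estimate comes from displacement convexity in $\IR^n$. This is carried out for processes at finite transport distance. General processes are therefore first replaced by approximations from \cite{Geo94}. A second limit then removes the approximation, using a continuity lemma for Palm measures as well as lower semicontinuity of $\mathcal F_\beta$ and compactness of its sublevel sets in the topology of local convergence.

We instead generate both gap sequences from left to right, using the same uniform random variables. This needs no moment condition, and each step is a problem on the line. The resulting entropy estimate is a bound on the expectations of bounded continuous functions of finitely many gaps. It therefore survives averaging over shifts and passing to a weak limit, which is the only compactness argument in the proof. The processes $\P_0$ and $\P_1$ are never modified. Beyond standard measure theoretic probability, we only quote the basic formulas of Palm theory and the variational formula for relative entropy.

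Optimality of $\U$ for the gap metric of \cite{HM25} is not part of the theorem, and we do not claim it. The further results of that article, on gradient flows and on long-range potentials, are not treated here.

\subsection{Related literature}
Displacement convexity goes back to McCann \cite{McC97}. Erbar, Huesmann and Lebl\'e \cite{EHL21} used it to show that the free energy of the one-dimensional log-gas has a unique minimizer, and a transport geometry for stationary point processes was developed in \cite{EHJM25}. The closest work is \cite{HM25}, from which we take the statement, the gap interpolation, and the idea of treating the energy through the Palm measure and the entropy through the gaps. For the log-gas, Assiotis \cite{Ass26} recently used transport in gap coordinates to prove uniqueness for the DLR equations, and Chabredier and Lebl\'e \cite{CL26} linked these equations to minimizers of the free energy.

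Our tools are classical. The coupling by conditional quantiles is due to Knothe \cite{Kno57} and Rosenblatt \cite{Ros52}. For its use in entropy inequalities, including convexity along the induced interpolation, see \cite{Tal96,GRST14,ALZ24}. Lemma \ref{lem:line} is the familiar step in the transport proof of the Pr\'ekopa--Leindler inequality, cf.\ \cite{HeMa53,McC97}. Averaging over shifts is the Krylov--Bogolyubov argument. It is a standard way to produce stationary couplings, see \cite{GNS75} and \cite[Theorem 3.12]{HM25}. What we add is the observation that these tools together suffice for Theorem \ref{thm:main}.

\subsection{Overview of the article}
Section \ref{sec:prelim} recalls the passage from a point process to its gaps and proves the known formula for the specific entropy in these coordinates. Section \ref{sec:entropy} contains the new argument, the construction of $\U$. In Section \ref{sec:energy}, we treat the energy, prove Theorem \ref{thm:main} and show that its constant is optimal.

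\section{Preliminaries}\label{sec:prelim}

Configurations are locally finite subsets of $\IR$, equipped with the vague topology, and $\theta_x\xi=\xi-x$. Under $\P\in\Ps$, almost every configuration is either empty or unbounded in both directions. In the latter case we label its points by $\dots<\tau_0\leq0<\tau_1<\dots$.

\subsubsection*{Palm measures and gaps.}
The Palm measure $\P^0$ of $\P\in\Ps$ is the probability measure characterised by Campbell's formula \cite[Theorem 9.1]{LP18},
\begin{equation}\label{eq:campbell}
\int\sum_{x\in\xi}F(x,\theta_x\xi)\,\P(d\xi)=\int\!\!\int_\IR F(x,\xi)\,dx\,\P^0(d\xi),\qquad F\geq0\text{ measurable}.
\end{equation}
Under $\P^0$ we have $\tau_0=0$. We write $\Pi=\gap(\P)$ for the law of $\s=(\tau_k-\tau_{k-1})_{k\in\IZ}$ under $\P^0$, and $\mu(\Pi)=\int\s_1\,d\Pi$ for the mean gap. The map $\gap$ is a bijection from $\Ps$ onto the stationary laws $\Pi$ on $(0,\infty)^\IZ$ with $\mu(\Pi)\leq1$, and for bounded measurable $F$
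\begin{equation}\label{eq:inversion}
\int F\,d\P=\int\!\!\int_0^{\tau_1}F(\theta_x\xi)\,dx\,\P^0(d\xi)+(1-\mu(\Pi))F(\emptyset).
\end{equation}
This is the Palm--Khinchin correspondence \cite[Theorem 13.3.I]{DVJ08}, applied to $\P$ conditioned on $\xi\neq\emptyset$. In particular, $\P(\xi=\emptyset)=1-\mu(\Pi)$, so the mean gap is one for a.s.\ non-empty processes.

\subsubsection*{Specific entropy.}
For probability measures $\nu,\lambda$ on a Polish space, the Donsker--Varadhan formula \cite[Chapter 5]{RAS15} reads
\begin{align}
\int g\,d\nu&\leq\ent(\nu|\lambda)+\log\int e^g\,d\lambda\qquad\text{for all }g\in L^1(\nu),\label{eq:DV1}\\
\ent(\nu|\lambda)&=\sup\Big\{\int g\,d\nu:\ g\text{ bounded and continuous},\ \int e^g\,d\lambda=1\Big\}.\label{eq:DV2}
\end{align}
Let $\gamma$ be the exponential distribution with mean one. For a stationary law $\Pi$ on $(0,\infty)^\IZ$, let $\Pi^{1,m}$ be the law of $(\s_1,\dots,\s_m)$ and set
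\[
\mathcal E^*(\Pi)=\sup_{m\geq1}\frac1m\ent(\Pi^{1,m}|\gamma^{\otimes m}).
\]
The next identity is known for $\mu(\Pi)=1$, and \cite{HM25} quotes it from \cite[Proposition 3.8]{GZ93}. We include a proof to keep the article self-contained.

\begin{lem}\label{lem:entropy}
For $\P\in\Ps$ and $\Pi=\gap(\P)$ we have $\mathcal E(\P)=\mathcal E^*(\Pi)+1-\mu(\Pi)$.
\end{lem}

\begin{proof}
Write $\mu=\mu(\Pi)$. Suppose that $V_1,V_2,\dots$ are adapted to a filtration $(\mathcal A_j)$, with $|V_j|\leq c$ and $\IE[e^{V_j}|\mathcal A_{j-1}]=1$, and that $K\geq1$ is a finite stopping time. Optional stopping for nonnegative martingales gives
\begin{equation}\label{eq:stop}
\IE\exp\Big(\sum_{j<K}V_j\Big)\leq e^c\,\IE\exp\Big(\sum_{j\leq K}V_j\Big)\leq e^c.
\end{equation}
We apply this under $\Poi$, first to blocks of $m$ gaps and then to intervals of length $L$.

\medskip
\textit{Step 1}: We show $\mathcal E(\P)\geq\mathcal E^*(\Pi)+1-\mu$.

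Let $g$ be a measurable function on $(0,\infty)^m$ with $|g|\leq c$ and $\int e^g\,d\gamma^{\otimes m}=1$. Let $G_k$ be $g$ evaluated at the $m$ gaps following $\tau_k$, and let $N$ be the number of points in $(0,n]$. For $a=1,\dots,m$, let $S_a$ be the sum of the $G_k$ with $1\leq k\leq N-m$ and $k\equiv a \pmod m$. It depends only on $\xi\cap(0,n]$, and $|S_a|\leq cN$. Apply \eqref{eq:stop} with
\[
V_j=G_{a+(j-1)m},\qquad \mathcal A_j=\sigma(\tau_1,\dots,\tau_{a+jm}),\qquad K=\min\{j\geq1:\tau_{a+jm}>n\}.
\]
This gives $\int e^{S_a}\,d\Poi\leq e^c$. Since $\Poi(N=0)=e^{-n}$ and $\P(N=0)\geq1-\mu$, inequality \eqref{eq:DV1} for the function $S_a+n\eins_{\{N=0\}}$ yields
\[
\int S_a\,d\P+n(1-\mu)\leq n\mathcal E(\P)+\log(e^c+1).
\]
The sum $\sum_aS_a$ differs by at most $mc$ from $\sum_{k=1}^NG_k$, whose $\P$-expectation is $n\int g\,d\Pi^{1,m}$ by \eqref{eq:campbell}. Averaging over $a$, dividing by $n$ and letting $n\to\infty$, we get $\frac1m\int g\,d\Pi^{1,m}+1-\mu\leq\mathcal E(\P)$. Now use \eqref{eq:DV2}.

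\medskip
\textit{Step 2}: We show $\mathcal E(\P)\leq\mathcal E^*(\Pi)+1-\mu$.

Let $L\in\IN$ and let $g$ be a measurable function of $\xi\cap(0,L]$ with $|g|\leq c$ and $\int e^g\,d\Poi=1$. Then $e^{g(\emptyset)}e^{-L}\leq1$, i.e.\ $g(\emptyset)\leq L$. For $a\in[0,L)$ put
\[
V_j=g(\theta_{a+(j-1)L}\xi),\qquad \mathcal A_j=\sigma(\xi\cap(0,a+jL]),\qquad K=\min\{j\geq1:\tau_n\leq a+jL\}.
\]
The sum $S_a=\sum_{j<K}V_j$ satisfies $|S_a|\leq c\tau_n/L$. It is a function of $(\tau_1,\tau_2-\tau_1,\dots,\tau_n-\tau_{n-1})$, and this vector has law $\gamma^{\otimes n}$ under $\Poi$ and law $\Pi^{1,n}$ under $\P^0$. Thus \eqref{eq:stop} and \eqref{eq:DV1} give
\[
\int S_a\,d\P^0\leq n\mathcal E^*(\Pi)+c.
\]
The integral $\int_0^LS_a\,da$ differs by at most $Lc$ from $\int_0^{\tau_n}g(\theta_x\xi)\,dx$. By stationarity of $\Pi$ and \eqref{eq:inversion}, the latter has $\P^0$-expectation $n\big(\int g\,d\P-(1-\mu)g(\emptyset)\big)$. Averaging over $a$, dividing by $n$ and letting $n\to\infty$, we get $\frac1L\int g\,d\P\leq\mathcal E^*(\Pi)+1-\mu$. Again \eqref{eq:DV2} concludes.
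\end{proof}

\section{Quantile coupling and convexity of the specific entropy}\label{sec:entropy}

In this section, we construct the coupling $\U$. It depends on neither $\varphi$ nor $\beta$. We start with a single gap. Recall that the quantile function of a probability density $\rho$ on $(0,\infty)$ is the nondecreasing map $u\mapsto\inf\{z:\int_0^z\rho\geq u\}$. It pushes Lebesgue measure on $(0,1)$ forward to $\rho(z)\,dz$.

\begin{lem}\label{lem:line}
Let $\rho_0,\rho_1$ be probability densities on $(0,\infty)$ with quantile functions $q_0,q_1$. For $t\in[0,1]$ set $q=(1-t)q_0+tq_1$ and $D=\rho_0(q_0)^{-(1-t)}\rho_1(q_1)^{-t}$. Then for every measurable $\psi\geq0$
\[
\int_0^1\psi(q(u))\,D(u)\,du\leq\int_0^\infty\psi(z)\,dz.
\]
\end{lem}

\begin{proof}
Note that $0<\rho_i(q_i(u))<\infty$ for a.e.\ $u$. For $0<a<b<1$, the two properties of $q_i$ just recalled give
\[
\int_a^b\frac{du}{\rho_i(q_i(u))}\leq\int_{q_i(a)}^{q_i(b)}\eins_{\{\rho_i>0\}}\,dz\leq q_i(b)-q_i(a).
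\]
The inequality of arithmetic and geometric means gives $D\leq(1-t)/\rho_0(q_0)+t/\rho_1(q_1)$, and hence $\int_a^bD\leq q(b)-q(a)$. Since $q$ is nondecreasing, the preimage of an interval $I$ is an interval, and it follows that $\int_{q^{-1}(I)}D\leq|I|$. Covering Borel sets by intervals, we see that the image of $D\,du$ under $q$ is dominated by Lebesgue measure. This is the claim.
\end{proof}

Define $T_t(\s,\s')=(1-t)\s+t\s'$ for sequences $\s,\s'$.

\begin{prop}\label{prop:coupling}
Let $\Pi_0,\Pi_1$ be stationary laws on $(0,\infty)^\IZ$ with $\mathcal E^*(\Pi_i)<\infty$. There is a stationary coupling $\U$ of $\Pi_0$ and $\Pi_1$ such that for all $t\in[0,1]$
\[
\mathcal E^*((T_t)_\#\U)\leq(1-t)\mathcal E^*(\Pi_0)+t\mathcal E^*(\Pi_1).
\]
\end{prop}

\begin{proof}
\textit{Step 1}: We couple the gaps with positive index.

Since the entropies are finite, every $\Pi_i^{1,n}$ has a density. Let $\rho_k^i(\,\cdot\,|\s_1,\dots,\s_{k-1})$ be a jointly measurable version of the conditional Lebesgue density of $\s_k$ under $\Pi_i$. Take independent uniform random variables $u_1,u_2,\dots$ on $(0,1)$. For $i=0,1$ define recursively
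\[
X_k^i=\text{the $u_k$-quantile of }\rho_k^i(\,\cdot\,|X_1^i,\dots,X_{k-1}^i),\qquad R_k^i=\rho_k^i(X_k^i|X_1^i,\dots,X_{k-1}^i).
\]
Then $(X_k^i)_{k\geq1}$ is distributed as $(\s_k)_{k\geq1}$ under $\Pi_i$. The sum $\sum_{k\leq n}(X_k^i+\log R_k^i)$ is the logarithm of $d\Pi_i^{1,n}/d\gamma^{\otimes n}$ at $(X_1^i,\dots,X_n^i)$, and it is integrable for every $n$. Hence the numbers $e_k^i=\IE[X_k^i+\log R_k^i]$ satisfy
\begin{equation}\label{eq:chain}
e_k^i\geq0,\qquad\sum_{k=1}^ne_k^i=\ent(\Pi_i^{1,n}|\gamma^{\otimes n})\leq n\mathcal E^*(\Pi_i).
\end{equation}
The first inequality holds because $e_k^i$ is the expected relative entropy of a conditional law with respect to $\gamma$.

\medskip
\textit{Step 2}: Let $t\in[0,1]$ and $Z_k=(1-t)X_k^0+tX_k^1$. Let $g$ be bounded and continuous on $(0,\infty)^m$ with $\int e^g\,d\gamma^{\otimes m}=1$. We show that for all $j\geq0$
\begin{equation}\label{eq:block}
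\IE\,g(Z_{j+1},\dots,Z_{j+m})\leq\sum_{k=j+1}^{j+m}\big((1-t)e_k^0+te_k^1\big).
\end{equation}

Put $D_k=(R_k^0)^{-(1-t)}(R_k^1)^{-t}$. Fix $u_1,\dots,u_{k-1}$. Then all $Z_l,D_l$ with $l<k$ are fixed, while $Z_k$ and $D_k$, as functions of $u_k$, are of the form $q$ and $D$ in Lemma \ref{lem:line}. The function $\psi(z)=\exp(g(z)-z_1-\dots-z_m)$ has Lebesgue integral one on $(0,\infty)^m$. Applying the lemma to the integrals over $u_{j+m},\dots,u_{j+1}$, in this order, we obtain
\[
\IE\big[\psi(Z_{j+1},\dots,Z_{j+m})\,D_{j+1}\cdots D_{j+m}\big]\leq\int\psi(z)\,dz=1.
\]
By Jensen's inequality, the logarithm of the random variable in brackets has nonpositive expectation. Since $\IE[Z_k-\log D_k]=(1-t)e_k^0+te_k^1$, this is \eqref{eq:block}.

\medskip
\textit{Step 3}: We average over shifts.

Let $\U_n$ be the average over $j=0,\dots,n-1$ of the laws of $(X_{j+k}^0,X_{j+k}^1)_{k\geq1}$. As $\Pi_0$ and $\Pi_1$ are stationary, all $\U_n$ have the same two marginals. Hence they are tight, and a subsequence converges weakly to some $\U$ with these marginals. Shifting changes $\U_n$ by at most $2/n$ in total variation, so $\U$ is shift invariant. By Kolmogorov's theorem it extends to a stationary coupling of $\Pi_0$ and $\Pi_1$, again denoted by $\U$.

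Take $t$ and $g$ as in Step 2, and view $g$ as a function of the coordinates $1,\dots,m$ of a sequence. When \eqref{eq:block} is summed over $j=0,\dots,n-1$, each index $k\leq n+m$ occurs at most $m$ times. So \eqref{eq:chain} gives
\[
\int g\circ T_t\,d\U_n\leq\frac{m(n+m)}n\big((1-t)\mathcal E^*(\Pi_0)+t\mathcal E^*(\Pi_1)\big).
\]
Since $g\circ T_t$ is bounded and continuous, we can pass to the limit along the subsequence. Taking the supremum over $g$ as in \eqref{eq:DV2}, dividing by $m$ and taking the supremum over $m$ proves the proposition.
\end{proof}

\section{Interaction energy and convexity of the free energy}\label{sec:energy}

By \eqref{eq:ass}, $\varphi$ is convex on $(0,\infty)$ and tends to zero, so it is nonincreasing and nonnegative there. In particular, the Palm representation of the energy from \cite{Geo94} needs no moment assumption.

\begin{lem}\label{lem:energy}
For every $\P\in\Ps$ the limit defining $\wint(\P)$ exists in $[0,\infty]$, and
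\[
\wint(\P)=\sum_{k\geq1}\int\varphi(\tau_k)\,d\P^0.
\]
\end{lem}

\begin{proof}
Count each pair of points from its left point. By \eqref{eq:campbell}, the $n$-th term of the sequence defining $\wint(\P)$ equals $\sum_{k\geq1}\int\varphi(\tau_k)(1-\tau_k/n)_+\,d\P^0$. Now apply monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Energy and entropy are nonnegative, so both are finite for $\P_0$ and $\P_1$. By Lemma \ref{lem:entropy}, Proposition \ref{prop:coupling} applies to $\Pi_i=\gap(\P_i)$. Let $\U$ be the resulting coupling, and let $x_k,y_k,\Q^0$ be as in the introduction. The law $\Pi_t=(T_t)_\#\U$ is stationary, with $\mu(\Pi_t)=(1-t)\mu(\Pi_0)+t\mu(\Pi_1)\leq1$. Hence $\P_t=\gap^{-1}(\Pi_t)\in\Ps$ is well defined, and its Palm measure is the law of $\xi^t=\{(1-t)x_k+ty_k:k\in\IZ\}$.

\medskip
\textit{Step 1}: The entropy. Since $\mu(\Pi_t)$ is affine in $t$, Lemma \ref{lem:entropy} and Proposition \ref{prop:coupling} give
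\begin{equation}\label{eq:E}
\mathcal E(\P_t)\leq(1-t)\mathcal E(\P_0)+t\mathcal E(\P_1).
\end{equation}

\medskip
\textit{Step 2}: The energy. For $x,y>0$, the function $z\mapsto\varphi(z)-\frac{z^2}2\inf_{[x,y]}f$ is convex on $[x,y]$. Therefore
\[
\varphi((1-t)x+ty)+\frac{t(1-t)}2(x-y)^2\inf_{[x,y]}f\leq(1-t)\varphi(x)+t\varphi(y).
\]
All terms are nonnegative. Insert $(x_k,y_k)$, sum over $k\geq1$ and integrate with respect to $\U$. By stationarity, $(-x_{-k},-y_{-k})$ has the same law as $(x_k,y_k)$, so the indices $k\geq1$ contribute exactly half of $\gain_f(\Q^0)$. Lemma \ref{lem:energy} then yields
\begin{equation}\label{eq:W}
\wint(\P_t)+\frac{t(1-t)}4\gain_f(\Q^0)\leq(1-t)\wint(\P_0)+t\wint(\P_1).
\end{equation}
Adding $\beta$ times \eqref{eq:W} to \eqref{eq:E} gives \eqref{eq:main}.

\medskip
\textit{Step 3}: Continuity. For bounded continuous $F$, formula \eqref{eq:inversion} reads
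\[
\int F\,d\P_t=\int\!\!\int_0^{(1-t)x_1+ty_1}F(\theta_z\xi^t)\,dz\,d\U+(1-\mu(\Pi_t))F(\emptyset).
\]
Almost surely $x_k,y_k\to\pm\infty$ as $k\to\pm\infty$, so $t\mapsto\theta_z\xi^t$ is vaguely continuous. The inner integral is thus continuous in $t$. It is bounded by $\|F\|_\infty(x_1+y_1)$, which is integrable. By dominated convergence, $t\mapsto\P_t$ is weakly continuous.
\end{proof}

We close with the example announced in the introduction. It is not needed for the proof.

\begin{ex}[Optimality of the constant]\label{ex:sharp}
Let $\varphi(x)=|x|^{-s}$ with $s>1$, which is superstable and regular. We have $g_n''(x)=sx^{-s-2}\big((s+1)n-(s-1)x\big)$, so \eqref{eq:HM} holds with $f(x)=\frac{s(s+3)}2x^{-s-2}$. Suppose that, for all $\beta$ and all $\P_0,\P_1$ of finite free energy, \eqref{eq:main} holds with a constant $\kappa>0$ in place of $\frac14$. Here we allow any curve in $\Ps$ and any order preserving coupling $\Q^0$ of the Palm measures. We show that
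\begin{equation}\label{eq:kappa}
\kappa\leq\frac{s+1}{2(s+3)}.
\end{equation}
The right hand side is smaller than $\frac12$ for every $s$, and it tends to $\frac14$ as $s\downarrow1$.

Put $w=\sum_{k\geq1}\varphi(k)$ and $A=\frac13\sum_{k\geq1}k^{-s-1}$. By Lemma \ref{lem:energy}, Jensen's inequality and $\int\tau_k\,d\P^0\leq k$, we have $\mathcal F_\beta\geq\beta w$ on $\Ps$. For small $\varepsilon>0$, let $\P_0$ and $\P_1$ have i.i.d.\ gaps, uniform on $[1-\varepsilon^2,1+\varepsilon^2]$ and $[1-\varepsilon,1+\varepsilon]$ respectively. Both have finite specific entropy by Lemma \ref{lem:entropy}. The points $x_k$ and $y_k$ lie within $\varepsilon|k|$ of their common mean $k$, and their variances are $|k|\varepsilon^4/3$ and $|k|\varepsilon^2/3$. Taylor's formula gives
\[
\wint(\P_0)-w=O(\varepsilon^4),\qquad\wint(\P_1)-w\leq\tfrac12s(s+1)(1-\varepsilon)^{-s-2}A\varepsilon^2.
\]
By the triangle inequality in $L^2$, every coupling satisfies $\IE(x_k-y_k)^2\geq|k|(\varepsilon-\varepsilon^2)^2/3$. Hence
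\[
\gain_f(\Q^0)\geq s(s+3)(1+\varepsilon)^{-s-2}A(\varepsilon-\varepsilon^2)^2.
\]
Insert these bounds and $\mathcal F_\beta(\P_t)\geq\beta w$ into the assumed inequality. Divide by $\beta\varepsilon^2$, let $\beta\to\infty$ and then $\varepsilon\to0$. We obtain $\kappa t(1-t)s(s+3)\leq\frac t2s(s+1)$ for all $t\in(0,1)$. Dividing by $t$ and letting $t\downarrow0$ gives \eqref{eq:kappa}.
\end{ex}

\end{document}
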